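\documentclass[11pt]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cl}{Claim}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Cinf}{\mathcal{C}^{\infty}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Conformally maximal metrics: a short proof]{A short proof of the existence of conformally maximal metrics on $n$-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, in dimension $n\geq 3$ and under the usual strict inequality, the $k$-th Laplace eigenvalue is maximized in a conformal class by the energy density of an $n$-harmonic map into a finite dimensional sphere. One inequality for Schr\"odinger forms replaces both the bubble tree analysis and the differentiation of eigenvalues.
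\end{abstract}

\maketitle

Throughout, $(M,g)$ is a compact connected Riemannian manifold without boundary, of dimension $n\geq 3$ and volume $V_g(M)$. Its Laplace eigenvalues are $0=\lambda_0(g)<\lambda_1(g)\leq\lambda_2(g)\leq\cdots$, and its conformal eigenvalues are
$$ \Lambda_k(M,[g])=\sup_{\tilde g\in[g]}\lambda_k(\tilde g)V_{\tilde g}(M)^{\frac2n}. $$
The same formula is used on disconnected manifolds. These numbers are finite by a theorem of Korevaar \cite{Kor}, and $\Lambda_0=0$. We write $h$ for the round metric of $\Sp^n$.

Nadirashvili \cite{Nad} and El Soufi and Ilias \cite{EI} found that critical metrics come from harmonic maps into spheres, and Karpukhin and M\'etras \cite{KM} recast the higher dimensional case in terms of $n$-harmonic maps, that is, of solutions $\Phi:M\to\Sp^p$ of
\begin{equation}\label{eqnharm}
-\dv\left(|\nabla\Phi|^{n-2}\nabla\Phi\right)=|\nabla\Phi|^n\Phi .
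\end{equation}
On surfaces, maximizers exist unless spheres split off, see \cite{P14,KNPP} and their references. In higher dimensions the maximizing factor $f$ may vanish. For a continuous $f\geq0$, $f\not\equiv0$, one sets
$$ \lambda_k(fg)=\inf_E\ \max_{u\in E\setminus\{0\}}\frac{\int_M|\nabla u|^2f^{\frac{n-2}2}dv_g}{\int_Mu^2f^{\frac n2}dv_g}, $$
where $E$ runs over the $(k+1)$-dimensional subspaces of $\Cinf(M)$ on which the denominator is positive definite. We give a new proof of the main theorem of Petrides \cite{P}.

\begin{theo}\label{theomain}
Let $k\geq1$ and suppose that
\begin{equation}\label{eqgap}
\Lambda_k(M,[g])>\Lambda_k(\Sp^n,[h])\quad\text{and}\quad\Lambda_k(M,[g])>\Lambda_k\big((M,[g])\sqcup(\Sp^n,[h])\big).
\end{equation}
Then there are an integer $p$, a number $\gamma>0$ and an $n$-harmonic map $\Phi\in\mathcal C^{1,\gamma}(M,\Sp^p)$ such that $f=|\nabla\Phi|_g^2$ satisfies
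$$ \lambda_k(fg)=1\quad\text{and}\quad\lambda_k(fg)\left(\int_Mf^{\frac n2}dv_g\right)^{\frac2n}=\Lambda_k(M,[g]). $$
The factor $f$ belongs to $\mathcal C^{0,\gamma}(M)$ and is smooth outside its zero set $Z$. The coordinates of $\Phi$ are eigenfunctions of $fg$ for the eigenvalue $\lambda_k(fg)$.
\end{theo}

In \cite{P} the strict inequality is assumed for any number of spheres, so that \eqref{eqgap} is part of the hypothesis made there. For $k=1$, \eqref{eqgap} holds unless $M$ is conformal to the round sphere \cite{P15}.

We know of two earlier proofs. Petrides \cite{P} builds Palais--Smale sequences for the subdifferential of $\lambda_k$ and proves their bubble tree convergence. Vinokurov \cite{V2} handles maximizing sequences by means of projective tensor products. Both proofs develop a regularity theory for maps into the sphere of $\ell^2$. For the related problem in which the Dirichlet integral is kept fixed \cite{KS,V1}, Vinokurov \cite{V3} shortened the argument by taking a weak limit first. He then computes a Clarke subdifferential at the limit, and relies on a bubbling analysis to exclude atoms.

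We also take a weak limit first, but we never differentiate an eigenvalue and never blow up. Both operations are replaced by one inequality. For a function $\alpha\geq0$ and a function or measure $\beta$, let
$$ Q_{\alpha,\beta}(u)=\int_M\alpha|\nabla u|^2dv_g-\int_Mu^2\,d\beta, $$
a function $\beta$ being identified with $\beta\,dv_g$. Let $\ind Q_{\alpha,\beta}$ be the supremum of the dimensions of the subspaces of $\Cinf(M)$ on which this form is negative definite.

\begin{theo}\label{theoindex}
Let $\alpha\geq0$ and $\beta$ be continuous functions on $M$, with no sign condition on $\beta$. If $\ind Q_{\alpha,\beta}\leq l$, then
$$ \int_M\beta\,dv_g\leq\Lambda_l(M,[g])\,\|\alpha\|_{L^{\frac n{n-2}}}. $$
\end{theo}

For positive densities this is known, but in \cite{P,V2} it is an outcome of the existence theory. Here it comes first, with a proof of a few lines: solving a Yamabe type equation with the coercive sign, as in \cite{Tru}, turns any pair $(\alpha,\beta)$ into a conformal metric with the same index. Signed potentials were reduced to non-negative ones by Grigor'yan, Nadirashvili and Sire \cite{GNS}, through a different variational problem.

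The freedom in the sign of $\beta$ is used twice. First, multiplying test functions by a cut-off amounts to changing $(\alpha,\beta)$ into another, signed, pair. This bounds the mass of an atom by a conformal eigenvalue of $\Sp^n$, whatever the number of scales at which it forms. Second, Theorem \ref{theoindex} is dual to the statement that any $k$ linear conditions can be met by a map into the sphere of $\ell^2$ with $n$-energy at most $\Lambda_k^{n/2}$. The equality case of H\"older's inequality then produces the $n$-harmonic map. We show that this map spans a finite dimensional space before proving that it is continuous, so the classical regularity theorem is enough.

Several ideas are borrowed. The use of measures as weak maximizers goes back to Kokarev \cite{Kok}. Separation arguments are standard in the subject since \cite{Nad,EI}, and Nayatani \cite{Nay} studies a Lagrangian duality for $\lambda_1$. Compactness modulo isometries of $\ell^2$, and the minimizing property of stable maps, are found in \cite{V1,V2}. Section \ref{sec3} streamlines the approach of \cite{P}, which combines finite dimensional replacements with Uhlenbeck's Bochner formula \cite{Uhl} to obtain a compact embedding. A compactness estimate also appears in \cite{V2}, where its inspiration is credited to Karpukhin and Stern.

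Besides Korevaar's bound and textbook analysis, the only result we quote in the proof is the regularity of minimizing $n$-harmonic maps into $\Sp^p$ (Theorem \ref{theoHL}).

Section \ref{sec1} contains the proof of Theorem \ref{theoindex} and its two consequences. In Section \ref{sec2} we identify the weak limit of a maximizing sequence. In Section \ref{sec3} we reduce the target to a finite dimensional sphere and conclude.

\section{The inequality for two densities}\label{sec1}

We omit $dv_g$ from integrals, write $\|\cdot\|_q$ for the $L^q$ norm, and set $\Lambda=\Lambda_k(M,[g])$. For a factor $f$ we abbreviate $Q_f=Q_{f^{(n-2)/2},\,f^{n/2}}$. By the definition of $\lambda_l$, for $t>0$,
\begin{equation}\label{eqindex}
\lambda_l(fg)\geq t\iff\ind Q_{f^{(n-2)/2},\,tf^{n/2}}\leq l .
\end{equation}

\subsection{From two densities to a conformal metric}

For smooth $\alpha,\beta,\omega,u$, an integration by parts gives the ground state substitution
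\begin{equation}\label{eqground}
Q_{\alpha,\beta}(\omega u)=Q_{\alpha',\beta'}(u),\qquad\alpha'=\alpha\omega^2,\quad\beta'=\beta\omega^2+\omega\dv(\alpha\nabla\omega).
\end{equation}
Taking $u=1$, we see that $\int_M\beta'=-Q_{\alpha,\beta}(\omega)$.

\begin{proof}[Proof of Theorem \ref{theoindex}]
Increasing $\alpha$ and decreasing $\beta$ cannot raise the index. By uniform approximation, we may thus assume that $\alpha$ and $\beta$ are smooth and that $\alpha>0$. We may also assume that $\mu=\int_M\beta\,/\,\|\alpha\|_{\frac n{n-2}}$ is positive. The functional
$$ F(\omega)=Q_{\alpha,\beta}(\omega)+\frac{n-2}n\int_M(\alpha\omega^2)^{\frac n{n-2}} $$
is coercive and weakly lower semicontinuous on $H^1(M)$, so it has a minimizer $\omega$. Comparison with the constant function whose square is $\mu^{\frac{n-2}2}/\|\alpha\|_{\frac n{n-2}}$ gives
\begin{equation}\label{eqF}
F(\omega)\leq-\frac2n\mu^{\frac n2}<0 .
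\end{equation}
For $T$ large, replacing $\omega$ by $\min(|\omega|,T)$ does not increase $F$. So we can take $\omega$ bounded and non-negative. It is a non-zero solution of
$$ -\dv(\alpha\nabla\omega)=\beta\omega-\alpha^{\frac n{n-2}}\omega^{\frac{n+2}{n-2}}, $$
hence it is positive and smooth, by elliptic regularity and the strong maximum principle.

Let $f=(\alpha\omega^2)^{\frac2{n-2}}$. The equation says that $\beta'=f^{\frac n2}$ in \eqref{eqground}, so that $Q_{\alpha,\beta}(\omega u)=Q_f(u)$ for all $u$. Therefore $\ind Q_f\leq l$, that is $\lambda_l(fg)\geq1$, and $\int_Mf^{\frac n2}\leq\Lambda_l(M,[g])^{\frac n2}$. Moreover $Q_{\alpha,\beta}(\omega)=-\int_Mf^{\frac n2}$, whence $F(\omega)=-\frac2n\int_Mf^{\frac n2}$. With \eqref{eqF} we obtain $\mu\leq\Lambda_l(M,[g])$.
\end{proof}

\subsection{A localized inequality}

\begin{cl}\label{cllocal}
Let $f$ be smooth and positive on an open set $\Omega\subset M$, and suppose that $Q_f$ has index at most $l$ on $\Cinf_c(\Omega)$. Then for $\eta\in\Cinf_c(\Omega)$ with $0\leq\eta\leq1$,
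$$ \int_\Omega\eta^2f^{\frac n2}\leq\Lambda_l(M,[g])\left(\int_\Omega\eta^2f^{\frac n2}\right)^{\frac{n-2}n}+\left(\int_\Omega f^{\frac n2}\right)^{\frac{n-2}n}\|\nabla\eta\|_n^2 . $$
\end{cl}

\begin{proof}
By \eqref{eqground}, $Q_f(\eta u)=Q_{\alpha',\beta'}(u)$, where $\alpha'=\eta^2f^{\frac{n-2}2}$ and $\beta'$ are smooth on $M$, and $\int_M\beta'=-Q_f(\eta)$. If $Q_{\alpha',\beta'}$ is negative definite on $E$, then $u\mapsto\eta u$ is injective on $E$ and $Q_f$ is negative definite on $\eta E$. So $\ind Q_{\alpha',\beta'}\leq l$, and Theorem \ref{theoindex} gives $-Q_f(\eta)\leq\Lambda_l(M,[g])\|\alpha'\|_{\frac n{n-2}}$. We conclude with $\eta^{\frac{2n}{n-2}}\leq\eta^2$ and H\"older's inequality.
\end{proof}

\subsection{Maps into a sphere under $k$ linear conditions}

We denote by $W^{1,q}(M,\ell^2)$ the space of sequences $\Phi=(\phi_i)_{i\geq1}$ of functions in $W^{1,q}(M)$ such that $|\Phi|=(\sum\phi_i^2)^{1/2}$ and $|\nabla\Phi|=(\sum|\nabla\phi_i|^2)^{1/2}$ are in $L^q$. We regard $\R^m$ as the span of the first $m$ basis vectors of $\ell^2$. By a \emph{rotation} of $\Phi$ we mean a map $I\circ\Phi$, where $I$ is a linear isometry into $\ell^2$, defined on a closed subspace that contains almost all values of $\Phi$. Rotations preserve $|\Phi|$, $|\nabla\Phi|$, and any condition of the form $\int_M\psi\Phi=0$ with $\psi\in\Cinf(M)$.

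\begin{cl}\label{clrot}
Up to rotations, a bounded sequence $(\Phi_j)$ in $H^1(M,\ell^2)$ has a subsequence that converges weakly in $H^1(M,\ell^2)$ and strongly in $L^2(M,\ell^2)$.
\end{cl}

\begin{proof}
Expand $\Phi_j=\sum_{m\geq0}e_mc_{j,m}$, with $c_{j,m}\in\ell^2$, in an orthonormal basis $(e_m)$ of Laplace eigenfunctions. Then $\sum_m(1+\lambda_m(g))|c_{j,m}|^2\leq C$. The Gram--Schmidt process gives a rotation after which $c_{j,m}\in\R^{m+1}$ for all $m$. Along a diagonal subsequence every $c_{j,m}$ converges as $j\to\infty$. The tails $\sum_{m>N}|c_{j,m}|^2\leq C/\lambda_N(g)$ are uniformly small, and the claim follows.
\end{proof}

\begin{prop}\label{propdual}
Let $L_1,\dots,L_k$ be continuous linear forms on $W^{1,n}(M)$. There is $\Phi\in W^{1,n}(M,\ell^2)$ such that
$$ |\Phi|=1\text{ a.e.},\qquad\int_M|\nabla\Phi|^n\leq\Lambda^{\frac n2},\qquad L_s(\phi_i)=0\ \text{ for all }s\text{ and }i . $$
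\end{prop}

\begin{proof}
\textbf{Step 1: the case $L_s(u)=\int_M\psi_su$ with $\psi_s$ smooth.}
Endow $L^1(M)\times L^1(M)$ with the topology of distributions. It is a Hausdorff locally convex space whose dual is $\Cinf(M)\times\Cinf(M)$. Let $\mathcal A$ be the set of pairs $(a,|\Phi|^2)$, where $\Phi$ is a smooth map into some $\R^m$ with $\int_M\psi_s\Phi=0$ for all $s$, and $a\geq|\nabla\Phi|^2$. Since maps can be scaled and concatenated, $\mathcal A$ is a convex cone. The set
$$ \mathcal K=\{(a,1)\ ;\ \|a\|_{\frac n2}\leq\Lambda\} $$
is convex, and it is compact because $L^{\frac n2}$ is reflexive.

Suppose that $\overline{\mathcal A}\cap\mathcal K=\emptyset$. The Hahn--Banach theorem gives smooth $\alpha,\beta$ such that $(a,b)\mapsto\int_M(\alpha a-\beta b)$ is non-negative on $\mathcal A$ and negative on $\mathcal K$. The choice $\Phi=0$ shows that $\alpha\geq0$. The choice $m=1$, $a=|\nabla\Phi|^2$ shows that $Q_{\alpha,\beta}\geq0$ on a subspace of codimension at most $k$, so $\ind Q_{\alpha,\beta}\leq k$. Maximizing over $\mathcal K$ gives $\Lambda\|\alpha\|_{\frac n{n-2}}<\int_M\beta$. This contradicts Theorem \ref{theoindex}.

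Hence some $(a,1)\in\mathcal K$ lies in $\overline{\mathcal A}$. Fix a countable set of smooth functions that contains $1$ and is dense in $\mathcal C^0(M)$. There are $(a_j,|\Phi_j|^2)\in\mathcal A$ whose integrals against each of these functions converge to those of $(a,1)$. The functions $a_j$ and $|\Phi_j|^2$ are non-negative with bounded integrals, so the convergence holds against all continuous functions. Also $(\Phi_j)$ is bounded in $H^1$; let $\Phi$ be the limit given by Claim \ref{clrot}. Strong convergence in $L^2$ yields $|\Phi|^2=1$ and $\int_M\psi_s\Phi=0$. For every continuous $\varphi\geq0$,
$$ \int_M\varphi|\nabla\Phi|^2\leq\liminf_{j\to\infty}\int_M\varphi|\nabla\Phi_j|^2\leq\int_M\varphi a . $$
Thus $|\nabla\Phi|^2\leq a$ and $\int_M|\nabla\Phi|^n\leq\Lambda^{\frac n2}$.

\medskip

\textbf{Step 2: the general case.}
As $W^{1,n}(M)$ is reflexive, the forms considered in Step 1 are norm dense in its dual. Choose such forms $L_s^j\to L_s$, let $\Phi_j$ be the corresponding maps, and apply Claim \ref{clrot} again. The limit $\Phi$ has $|\Phi|=1$, and it satisfies the energy bound by weak lower semicontinuity. Each coordinate $\phi_{j,i}$ converges to $\phi_i$ weakly in $W^{1,n}$, so that $L_s(\phi_i)=\lim_jL_s^j(\phi_{j,i})=0$.
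\end{proof}

\section{The weak limit of a maximizing sequence}\label{sec2}

From now on we assume \eqref{eqgap}. Take any smooth positive factors $f_j$ with $\lambda_k(f_jg)=1$ and $\int_Mf_j^{\frac n2}\to\Lambda^{\frac n2}$. Along a subsequence,
$$ f_j^{\frac{n-2}2}\rightharpoonup\alpha\ \text{ in }L^{\frac n{n-2}},\qquad f_j^{\frac n2}dv_g\rightharpoonup\nu\ \text{ as measures}. $$
Set $Q=Q_{\alpha,\nu}$. Then
\begin{equation}\label{eqlimit}
\nu(M)=\Lambda^{\frac n2},\qquad\alpha^{\frac n{n-2}}dv_g\leq\nu,\qquad\ind Q\leq k .
\end{equation}
The second property is the weak lower semicontinuity of $\alpha\mapsto\int_M\varphi|\alpha|^{\frac n{n-2}}$ for continuous $\varphi\geq0$. The third holds because $\ind Q_{f_j}\leq k$ and $Q_{f_j}\to Q$ on each finite dimensional subspace of $\Cinf(M)$.

We shall use the usual logarithmic cut-offs: for $x\in M$ and $r>0$, there is
\begin{equation}\label{eqcutoff}
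\chi_r\in\Cinf_c(B_r(x))\quad\text{with}\quad0\leq\chi_r\leq1,\quad\chi_r=1\text{ near }x,\quad\|\nabla\chi_r\|_n\leq r .
\end{equation}

\subsection{Absence of atoms}

This is the only place where \eqref{eqgap} is needed.

\begin{cl}\label{clatom}
The measure $\nu$ has no atom.
\end{cl}

\begin{proof}
Suppose that $m=\nu(\{x\})>0$. We first place small balls around $x$ inside a sphere. Take $h_0\in[h]$ which is flat on some ball, and identify a small part of this ball with a neighborhood of $x$ through $g$-normal coordinates. For small $r$, interpolate between $g$ on $B_r(x)$ and $h_0$ outside $B_{2r}(x)$. This gives a metric $h_r$ on $\Sp^n$ that contains $(B_r(x),g)$ isometrically, and $h_r\to h_0$ uniformly as $r\to0$. By the min-max formula, $\Lambda_l(\Sp^n,[h_r])\to\Lambda_l(\Sp^n,[h])$ for every $l$.

Let $\eta_0=1-\chi_r$, and let $\eta_1=\chi_{r'}$, with $r'<r$ so small that $\eta_0$ vanishes on $B_{2r'}(x)$. The supports of $\eta_0$ and $\eta_1$ lie in the disjoint open sets $\Omega_0=M\setminus\overline{B_{r'}(x)}$ and $\Omega_1=B_{r'}(x)$. The indices $l_0,l_1$ of $Q_{f_j}$ on $\Cinf_c(\Omega_0)$ and $\Cinf_c(\Omega_1)$ therefore satisfy $l_0+l_1\leq k$. For fixed $r$, we may assume that they do not depend on $j$. Apply Claim \ref{cllocal} to $\eta_0$ in $(M,g)$ and to $\eta_1$ in $(\Sp^n,h_r)$, and let $j\to\infty$. With $m_i=\int\eta_i^2d\nu$, we get
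$$ m_0\leq\Lambda_{l_0}(M,[g])\,m_0^{\frac{n-2}n}+\Lambda^{\frac{n-2}2}r^2,\qquad m_1\leq\Lambda_{l_1}(\Sp^n,[h_r])\,m_1^{\frac{n-2}n}+\Lambda^{\frac{n-2}2}r^2 . $$
Now let $r\to0$ along a sequence for which $(l_0,l_1)$ is constant. Since $m_0\to\Lambda^{\frac n2}-m$ and $m_1\to m$,
$$ \Lambda^{\frac n2}-m\leq\Lambda_{l_0}(M,[g])^{\frac n2}\quad\text{and}\quad m\leq\Lambda_{l_1}(\Sp^n,[h])^{\frac n2}. $$
In particular $l_1\geq1$. If $l_0=0$, then $\Lambda\leq\Lambda_{l_1}(\Sp^n,[h])\leq\Lambda_k(\Sp^n,[h])$, contrary to \eqref{eqgap}. If $l_0\geq1$, take conformal metrics on $M$ and $\Sp^n$ with $\lambda_{l_0}=1$ and $\lambda_{l_1}=1$ respectively. Their disjoint union has at most $l_0+l_1\leq k$ eigenvalues below $1$, so its $k$-th eigenvalue is at least $1$. Taking the supremum of the volumes gives
$$ \Lambda_k\big((M,[g])\sqcup(\Sp^n,[h])\big)^{\frac n2}\geq\Lambda_{l_0}(M,[g])^{\frac n2}+\Lambda_{l_1}(\Sp^n,[h])^{\frac n2}\geq\Lambda^{\frac n2}, $$
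which contradicts \eqref{eqgap} again.
\end{proof}

\subsection{Local stability}

\begin{cl}\label{clstable}
Every $x\in M$ is the center of a ball $B$ such that $Q\geq0$ on $\Cinf_c(B)$. The form $\langle u,v\rangle_\nu=\int_Muv\,d\nu$, and hence $Q$, extends continuously from $\Cinf(M)$ to $W^{1,n}(M)$.
\end{cl}

\begin{proof}
Suppose that every ball around $x$ supports a smooth $u$ with $Q(u)<0$. As $r\to0$, $(1-\chi_r)u\to u$ in $W^{1,n}$ by \eqref{eqcutoff}, and in $L^2(\nu)$ by Claim \ref{clatom}. So $u$ can be chosen to vanish near $x$. By iteration we find $k+1$ such functions with disjoint supports, contrary to \eqref{eqlimit}.

Now take finitely many smooth $\zeta_s$, each supported in a ball on which $Q\geq0$, with $\sum\zeta_s^2=1$. For smooth $u$,
$$ \int_Mu^2d\nu=\sum_s\int_M(\zeta_su)^2d\nu\leq\sum_s\int_M\alpha|\nabla(\zeta_su)|^2\leq C\|u\|_{W^{1,n}}^2 .\qedhere $$
\end{proof}

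\subsection{The limit is an energy density}

\begin{prop}\label{propmap}
There is $\Phi\in W^{1,n}(M,\ell^2)$ with $|\Phi|=1$ such that, setting $f=|\nabla\Phi|^2$,
$$ \alpha=f^{\frac{n-2}2},\qquad\nu=f^{\frac n2}dv_g,\qquad Q(\phi_i,u)=0\ \text{ for all }i\text{ and all }u\in W^{1,n}(M). $$
\end{prop}

\begin{proof}
Let $E\subset\Cinf(M)$ be a subspace of maximal dimension on which $Q$ is negative definite, and let $V$ be its $Q$-orthogonal in $W^{1,n}(M)$. Then $W^{1,n}(M)=E\oplus V$, and $V$ is defined by at most $k$ continuous linear conditions. By the maximality of $E$ and the density of smooth functions, $Q\geq0$ on $V$. Let $\Phi$ be a map with coordinates in $V$ given by Proposition \ref{propdual}.

For bounded $u\in W^{1,n}$ we have $\langle u,u\rangle_\nu=\langle u^2,1\rangle_\nu$, as one sees by mollifying $u$. The partial sums of $\sum\phi_i^2$ are bounded in $W^{1,n}$ and tend to $1$ almost everywhere, hence weakly in $W^{1,n}$. It follows that $\sum_i\langle\phi_i,\phi_i\rangle_\nu=\nu(M)=\Lambda^{\frac n2}$. By \eqref{eqlimit}, $\|\alpha\|_{\frac n{n-2}}\leq\Lambda^{\frac{n-2}2}$, and therefore
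$$ 0\leq\sum_iQ(\phi_i)=\int_M\alpha f-\Lambda^{\frac n2}\leq\|\alpha\|_{\frac n{n-2}}\|f\|_{\frac n2}-\Lambda^{\frac n2}\leq\Lambda^{\frac{n-2}2}\Lambda-\Lambda^{\frac n2}=0 . $$
Equality holds throughout. Thus $\int_M\alpha^{\frac n{n-2}}=\int_Mf^{\frac n2}=\nu(M)$. This forces $\nu=\alpha^{\frac n{n-2}}dv_g$ by \eqref{eqlimit}, and the equality case of H\"older's inequality gives $\alpha=f^{\frac{n-2}2}$. Finally $Q(\phi_i)=0$ for each $i$. Since $Q\geq0$ on $V$, the Cauchy--Schwarz inequality shows that $\phi_i$ is $Q$-orthogonal to $V$. It is $Q$-orthogonal to $E$ by the definition of $V$.
\end{proof}

As $\nu$ is absolutely continuous, passing to almost everywhere convergent subsequences shows that the extension of $Q$ to $W^{1,n}(M)$ is still given by the integral formula for $Q_f$. So $\Phi$ is a weak solution of \eqref{eqnharm}.

\section{Reduction to a finite dimensional target sphere}\label{sec3}

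We use the following classical theorem.

\begin{theo}[Hardt--Lin \cite{HL}, see also \cite{Luc}]\label{theoHL}
Let $B$ be a ball in a smooth Riemannian manifold of dimension $n$, and let $\Psi\in W^{1,n}(B,\Sp^p)$, $p<\infty$, minimize $\int_B|\nabla\Psi|^n$ among the maps into $\Sp^p$ with the same trace. Then $\Psi\in\mathcal C^{1,\gamma}_{loc}(B)$ for some $\gamma>0$.
\end{theo}

Such a map solves \eqref{eqnharm}. On the open set $\{\nabla\Psi\neq0\}$ this system is locally uniformly elliptic, so $\Psi$ is smooth there by Schauder theory. We need no information on how the constants in these statements depend on $p$.

\subsection{Two estimates that do not depend on the target}

\begin{cl}\label{clbochner}
There are $\eps_0,C>0$, depending only on $(M,g)$, with the following property. Let $B=B_r(x)$, with $r$ less than the injectivity radius. Let $\Psi:B\to\Sp^p$ be a minimizer as above with $\int_B|\nabla\Psi|^n\leq\eps_0$. Then $w=|\nabla\Psi|^{\frac n2}$ satisfies
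\begin{equation}\label{eqcacc}
\|\eta w\|_{H^1}^2\leq C\int_Bw^2\left(\eta^2+|\nabla\eta|^2\right)\quad\text{for all }\eta\in\Cinf_c(B),
\end{equation}
and $w\leq C_B$ on $B_{r/4}(x)$, where $C_B$ depends only on $(M,g)$ and $B$.
\end{cl}

\begin{proof}
Let $\rho=|\nabla\Psi|$ and $U=\{\rho>0\}$, and let $\kappa\geq0$ be such that $\Ric\geq-\kappa g$. On $U$, define a symmetric endomorphism $A$ by
$$ A\xi=\xi+(n-2)\rho^{-2}\sum_i\langle\xi,\nabla\psi_i\rangle\nabla\psi_i , $$
and set $A=\mathrm{Id}$ outside $U$. Its eigenvalues lie in $[1,n-1]$. We apply the identity
$$ \dv(\nabla_XY)=X(\dv Y)+\tr(\nabla X\circ\nabla Y)+\Ric(X,Y) $$
on $U$ to $X=\nabla\psi_i$ and $Y=\rho^{n-2}\nabla\psi_i$, and we sum over $i$. Since $\dv Y=-\rho^n\psi_i$ and $\sum\psi_i\nabla\psi_i=0$, this gives
$$ \dv\left(\rho^{n-1}A\nabla\rho\right)\geq-\rho^{n+2}+\rho^{n-2}\left(|\nabla^2\Psi|^2+(n-2)|\nabla\rho|^2\right)-\kappa\rho^n . $$
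Using $|\nabla^2\Psi|\geq|\nabla\rho|$ and $\frac{2(n-1)}n\geq1$, we deduce that
$$ \dv(wA\nabla w)\geq|\nabla w|^2-Hw^2\quad\text{on }U,\qquad\text{where }H=\tfrac n2(\rho^2+\kappa). $$
Let $\theta:\R\to[0,1]$ be smooth, non-decreasing and zero near $0$, and let $0\leq\varphi\in\Cinf_c(B)$. As $w$ is continuous, $\varphi\,\theta(w)$ has compact support in $U$. We test the inequality with this function and drop the term containing $\theta'$, which has a good sign:
\begin{equation}\label{eqtest}
\int_U\theta(w)\left(\varphi|\nabla w|^2+w\langle A\nabla w,\nabla\varphi\rangle\right)\leq\int_BHw^2\varphi .
\end{equation}
Take $\varphi=\eta^2$, use Young's inequality, and let $\theta$ increase to $\mathbf 1_{(0,\infty)}$. We obtain
$$ \int_U\eta^2|\nabla w|^2\leq4(n-1)^2\int_Bw^2|\nabla\eta|^2+2\int_BHw^2\eta^2 . $$
Hence $w=\lim_{\delta\to0}(w-\delta)_+$ belongs to $H^1_{loc}(B)$, with $\nabla w=0$ almost everywhere outside $U$. By the H\"older and Sobolev inequalities, $\int_B\rho^2w^2\eta^2\leq C\eps_0^{2/n}\|\eta w\|_{H^1}^2$. For small $\eps_0$ this term can be absorbed, and \eqref{eqcacc} follows.

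By \eqref{eqcacc}, $w$ is bounded in $L^{\frac{2n}{n-2}}(B_{r/2}(x))$ in terms of $(M,g)$ and $B$ only. So $H$ is bounded in $L^q(B_{r/2}(x))$ with $q=\frac{n^2}{2(n-2)}>\frac n2$. Letting $\theta$ increase to $\mathbf 1_{(0,\infty)}$ in \eqref{eqtest} shows that $-\dv(A\nabla w^2)\leq2Hw^2$ weakly in $B$. The De Giorgi--Moser estimate \cite[Theorem 4.1]{HanLin} bounds a non-negative $H^1$ subsolution of a uniformly elliptic equation locally by its $L^1$ norm, with a constant depending only on the balls, the ellipticity, $q>\frac n2$ and the $L^q$ norm of the potential. It gives the bound on $w$.
\end{proof}

\subsection{Finite dimensional replacements}

Let $\Phi$ and $f$ be given by Proposition \ref{propmap}, and from now on let $w=f^{\frac n4}$. By Claim \ref{clstable}, each point is the center of a ball $B$, of radius less than the injectivity radius, such that $Q\geq0$ on $W_0^{1,n}(B)$ and $\int_Bf^{\frac n2}\leq\eps_0$. We call such balls \emph{small}.

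Let $B$ be small, and let $D\in W^{1,n}(B,\ell^2)$ be bounded, with coordinates $d_i\in W_0^{1,n}(B)$. Write $Q_B$ for the form $Q$ with integrals restricted to $B$. We have $\sum_iQ_B(\phi_i)=0$, $Q_B(\phi_i,d_i)=0$ and $Q_B(d_i)\geq0$. Hence $\sum_iQ_B(\phi_i+d_i)\geq0$, that is
\begin{equation}\label{eqcompare}
\int_Bf^{\frac{n-2}2}|\nabla(\Phi+D)|^2\geq\int_Bf^{\frac n2}|\Phi+D|^2 .
\end{equation}

\begin{cl}\label{clembed}
The function $f$ is bounded, and for all $u\in W^{1,n}(M)$,
\begin{equation}\label{eqembed}
\|uw\|_{H^1}^2\leq C\int_M\left(f^{\frac{n-2}2}|\nabla u|^2+f^{\frac n2}u^2\right).
\end{equation}
\end{cl}

\begin{proof}
Fix a small ball $B=B_r(x)$. Set
$$ t_p=\Big(\sum_{i>p}\phi_i^2\Big)^{\frac12},\qquad\Phi_p=(\phi_1,\dots,\phi_p,t_p,0,\dots),\qquad R_p=\Phi-\Phi_p . $$
Then $\Phi_p$ takes values in $\Sp^p$, and $|\nabla t_p|^2\leq\sum_{i>p}|\nabla\phi_i|^2$. It follows that $|\nabla\Phi_p|^2\leq f$, and that $|R_p|$ and $|\nabla R_p|$ tend to $0$ almost everywhere, with $|R_p|\leq2$ and $|\nabla R_p|^2\leq4f$.

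Let $\Psi_p$ minimize the $n$-energy among the maps $B\to\Sp^p$ with the same trace as $\Phi_p$, and let $a_p=|\nabla\Psi_p|^2$. By minimality,
$$ \|a_p\|_{L^{n/2}(B)}\leq\|f\|_{L^{n/2}(B)} . $$
Apply \eqref{eqcompare} with $D=\Psi_p-\Phi_p$, so that $\Phi+D=\Psi_p+R_p$. The terms containing $R_p$ tend to $0$ by H\"older's inequality and dominated convergence. Hence
$$ \liminf_{p\to\infty}\int_Bf^{\frac{n-2}2}a_p\geq\int_Bf^{\frac n2}. $$
These two inequalities and H\"older's inequality show that the $L^{\frac n2}(B)$ norm of $\frac12(a_p+f)$ tends to that of $f$. By uniform convexity, $a_p\to f$ in $L^{\frac n2}(B)$. Therefore $|\nabla\Psi_p|^{\frac n2}\to w$ in $L^2(B)$.

Claim \ref{clbochner} applies to every $\Psi_p$, with constants independent of $p$. In the limit, $w$ is bounded on $B_{r/4}(x)$ and satisfies \eqref{eqcacc}. By a finite covering, $f$ is bounded on $M$. Now take $\eta=\zeta_su$ in \eqref{eqcacc}, where $u$ is smooth and $(\zeta_s)$ is a finite partition of unity subordinate to small balls. This gives $\|uw\|_{H^1}^2\leq C\int_Mf^{\frac n2}(|\nabla u|^2+u^2)$. As $f$ is bounded, \eqref{eqembed} follows for smooth $u$, and then on $W^{1,n}(M)$ by density.
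\end{proof}

\begin{rem}
By Rellich's theorem, \eqref{eqembed} also gives the compactness of the embedding $W^{1,2}(fg)\to L^2(fg)$, which is stated separately in \cite{P}.
\end{rem}

\subsection{Proof of Theorem \ref{theomain}}

\textbf{Step 1: the target is finite dimensional.}
Let $\mathcal E=\{\langle\Phi,\xi\rangle\ ;\ \xi\in\ell^2\}\subset W^{1,n}(M)$. By Proposition \ref{propmap}, every $u\in\mathcal E$ has $Q(u)=0$, so \eqref{eqembed} reads $\|uw\|_{H^1}^2\leq2C\|uw\|_2^2$. By Rellich's theorem, the space $w\mathcal E$ is finite dimensional.

The map $u\mapsto uw$ is injective on $\mathcal E$. Indeed, suppose that $u=\langle\Phi,\xi\rangle$ and $uw=0$. Then $u$, and hence $\nabla u$, vanishes almost everywhere on $\{f>0\}$. On $\{f=0\}$ we have $|\nabla u|^2\leq|\xi|^2f=0$. So $u$ is constant, and it is zero because $\{f>0\}$ has positive measure.

Thus the kernel of $\xi\mapsto\langle\Phi,\xi\rangle$ has finite codimension, and $\Phi$ lies almost everywhere in its orthogonal complement. After an orthogonal change of coordinates, which preserves the conclusions of Proposition \ref{propmap}, $\Phi$ takes values in some $\Sp^p$ with $p<\infty$.

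\medskip

\textbf{Step 2: regularity.}
Let $B$ be a small ball, and let $\Psi\in W^{1,n}(B,\Sp^p)$ have the same trace as $\Phi$. By \eqref{eqcompare} and H\"older's inequality, $\int_B|\nabla\Psi|^n\geq\int_B|\nabla\Phi|^n$. So Theorem \ref{theoHL} applies to $\Phi$ on every small ball. Hence $\Phi\in\mathcal C^{1,\gamma}(M,\Sp^p)$ for some $\gamma>0$, and $f=|\nabla\Phi|^2$ belongs to $\mathcal C^{0,\gamma}(M)\cap\Cinf(M\setminus Z)$.

\medskip

\textbf{Step 3: the eigenvalue.}
We know that $\int_Mf^{\frac n2}=\Lambda^{\frac n2}$ and $\ind Q_f\leq k$, so $\lambda_k(fg)\geq1$ by \eqref{eqindex}. Conversely, if $0<t\leq\lambda_k(fg)$, then \eqref{eqindex} and Theorem \ref{theoindex}, applied to the continuous pair $(f^{\frac{n-2}2},tf^{\frac n2})$, give $t\Lambda^{\frac n2}\leq\Lambda\cdot\Lambda^{\frac{n-2}2}$. Hence $\lambda_k(fg)=1$, and $fg$ realizes $\Lambda$. Finally, the equations $Q(\phi_i,\cdot)=0$ say both that $\Phi$ is $n$-harmonic and that its coordinates are eigenfunctions of $fg$ for the eigenvalue $1=\lambda_k(fg)$. \qed

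\end{document}
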